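\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\graph}{\mathrm{graph}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{An elementary proof that the Calabi invariant extends to some groups of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Humili\`ere's theorem that the Calabi homomorphism of an exact symplectic manifold extends to three nested groups of homeomorphisms.

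The original argument rests on Viterbo's uniqueness theorem for continuous Hamiltonians. We deduce that theorem directly from Brouwer's fixed point theorem.
\end{abstract}

\section{Introduction}

\subsection{The Calabi homomorphism}

Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n\geq2$, without boundary, with $\omega=d\lambda$. No component of $M$ is compact. The Liouville vector field $X$ is defined by $\iota_X\omega=\lambda$. Its local flow $\mu_t$ satisfies $\mu_t^*\lambda=e^t\lambda$.

A smooth compactly supported function $H(t,x)=H_t(x)$ determines a vector field by $\iota_{X_H}\omega=dH_t$, with flow $\phi_H^t$. The time one maps form the group $\Ham_c(M,\omega)$, on which Calabi \cite{calabi} defined the homomorphism
$$\Cal(\phi_H^1)=\int_0^1\!\!\int_M H_t\,\omega^n\,dt.$$

\subsection{Question and result}

Humili\`ere \cite{humiliere} introduced three groups of homeomorphisms, whose definitions are recalled in Section \ref{s:groups}. The group $G_1$ consists of bilipschitz maps, $G_2$ is built from $C^1$ generating functions, and $G_3$ consists of the maps whose commutator with $\mu_t$ is a $C^0$-Hamiltonian isotopy. He proved the following.

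\begin{theo}\label{t:main}
One has $\Ham_c(M,\omega)\subset G_1\subset G_2\subset G_3$, and $\Cal$ is the restriction of a group homomorphism $G_3\to\R$.
\end{theo}

His proof quotes a deep result, the uniqueness of the generator of a $C^0$-Hamiltonian isotopy. This suggests a question.

\begin{question}
How much symplectic topology does Theorem \ref{t:main} require?
\end{question}

We prove the theorem from Brouwer's fixed point theorem, Darboux and Weinstein charts, and calculus. The argument differs from that of \cite{humiliere} in two places.
\begin{description}
\item[Uniqueness] follows from an explicit inequality for Hamiltonians with a small flow (Proposition \ref{p:estimate}). We obtain it by restricting the action functional to step functions. No holomorphic curve, capacity, spectral invariant or homology theory is needed.
\item[The inclusion $G_2\subset G_3$] follows from a closed formula for the generator of the commutator (Lemma \ref{l:comm}). The paths of generating functions and the Hamilton--Jacobi equation of \cite[\S3.3]{humiliere} are no longer needed.
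\end{description}

\subsection{Earlier work}

The uniqueness theorem is due to Viterbo \cite{viterbo}, who derived it from Gromov's theorem on exact Lagrangian submanifolds. Buhovsky and Seyfaddini \cite{bs} proved a stronger version by averaging and the energy-capacity inequality. Humili\`ere, Leclercq and Seyfaddini \cite{hls} gave a proof by Floer theory. On the disk, Ha\"{\i}ssinsky \cite{haissinsky} had extended $\Cal$ to quasiconformal maps, and much larger extensions are now known, again through Floer theory \cite{cghmss}.

Our tools are borrowed. The discretization of the action is a variant of Chaperon's broken geodesics \cite{chaperon84}, and the estimate is suggested by the minimax solutions of Hamilton--Jacobi equations of Chaperon and Sikorav \cite{chaperon91}. Lemma \ref{l:loop} is an elementary form of the absence of positive loops of generating families \cite{cfp}, proved with the linking argument of the saddle point theorem \cite{rabinowitz}. Closing the problem up into a loop is also a step in \cite{viterbo}. The localization in Section \ref{s:local} comes from \cite{bs}.

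The formula for the extension, Proposition \ref{p:group} and the plan of Section \ref{s:12} are those of \cite{humiliere}. Lemma \ref{l:cal} is classical, and identity (\ref{e:phase}) appears, for smooth maps, in Usher \cite[\S2]{usher}. Limits of exact maps with convergent primitives, as in Section \ref{s:23}, are studied by Charfi and Trifa \cite{ct}. Everything we use from these sources is proved below.

\section{The three groups}\label{s:groups}

Convergence of compactly supported functions or maps always means uniform convergence (also in time, if there is a time parameter), with supports in a common compact set. Such limits commute with composition. They commute with inversion when all the maps, including the limit, are homeomorphisms.

The flow $\mu_t$ may be incomplete. To work with maps supported in a compact set $K$, we cut $X$ off outside a neighbourhood of $K$. Then $\mu_t$ is a global diffeomorphism. For $t$ in an interval $[0,\delta]$ depending only on $K$, the identity $\mu_t^*\lambda=e^t\lambda$ still holds near $K$, and the conjugates $\mu_t\phi\mu_t^{-1}$ of these maps are unaffected by the cutoff.

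\subsection{The group $G_1$}

Let $\B$ be the set of compactly supported bilipschitz homeomorphisms $\phi$ that are symplectic and have zero flux. This means that, almost everywhere, $\phi^*\omega=\omega$ and
$$\phi^*\lambda-\lambda=dA_\phi$$
for a compactly supported Lipschitz function $A_\phi$. It is a group, with $A_{\phi\psi}=A_\phi\circ\psi+A_\psi$.

Embed the manifolds under consideration in Euclidean spaces. The \emph{Lipschitz distance} between two maps $u,v$ that agree outside a compact set is $\|u-v\|_\infty+\|du-dv\|_\infty$. A subset of $\B$ is open if, for every compact $K$, its trace on the subgroup $\B_K$ of maps supported in $K$ is open for this distance.

\begin{definition}
$G_1$ is the connected component of $\Id$ in $\B$.
\end{definition}

\subsection{The group $G_2$}

Let $\pi:T^*M\to M$ be the projection and $\lambda_0$ the canonical $1$-form. A \emph{Weinstein chart} is a diffeomorphism $j:U\to V$ from a neighbourhood of the diagonal in $M\times M$ to a fibrewise star-shaped neighbourhood of the zero section in $T^*M$, such that $j(x,x)=0_x$ and $j^*d\lambda_0=\omega\oplus(-\omega)$. Such charts exist \cite{weinstein}. A compactly supported $C^1$ function $S$ \emph{generates} the homeomorphism $\phi$ in this chart if $\graph(\phi)\subset U$ and $j(\graph(\phi))=\graph(dS)$.

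\begin{definition}
A homeomorphism is \emph{super-admissible} if, in some Weinstein chart, it is generated by a $C^1$-limit of smooth functions generating diffeomorphisms. The group $G_2$ is generated by the $\phi$ such that $\mu_t\phi\mu_t^{-1}$ is super-admissible for all $t$ in some interval $[0,\delta]$, $\delta>0$.
\end{definition}

\begin{remark}
The definitions in \cite{humiliere} leave several points implicit. We have fixed them as they are used in \S3.2 and \S3.3 of that paper. The topology on $\B$ is the Lipschitz one, primitives have compact support, and charts are tubular. The smooth approximating functions belong to one chart, are supported in one compact set, and generate diffeomorphisms. This last property is taken for granted in \cite{humiliere}; here it is part of the definition.
\end{remark}

\subsection{The group $G_3$}

A \emph{symplectic homeomorphism} is a homeomorphism which is a limit of compactly supported symplectic diffeomorphisms. These maps form a group, and they preserve the measure $\omega^n$.

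\begin{definition}[Oh--M\"uller \cite{om}]
A path of homeomorphisms $(\phi^t)_{t\in[0,\delta]}$ is a \emph{$C^0$-Hamiltonian isotopy}, with \emph{generator} $H$, if there are smooth Hamiltonians $H^k$ such that $H^k\to H$ and $\phi^t_{H^k}\to\phi^t$.
\end{definition}

Suppose that $F$ and $G$ generate $(\phi^t)$ and $(\psi^t)$, and that $h$ is a symplectic homeomorphism. Passing to the limit in the usual smooth formulas, we see that $\phi^t\psi^t$, $(\phi^t)^{-1}$ and $h\phi^th^{-1}$ are $C^0$-Hamiltonian isotopies, with respective generators
\begin{equation}\label{e:rules}
F_t+G_t\circ(\phi^t)^{-1},\qquad -F_t\circ\phi^t,\qquad F_t\circ h^{-1}.
\end{equation}
The next statement is Viterbo's theorem. We prove it in Section \ref{s:unique}, which is independent of Section \ref{s:main}.

\begin{theo}\label{t:unique}
A $C^0$-Hamiltonian isotopy has only one generator.
\end{theo}

\begin{definition}
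$G_3$ is the set of symplectic homeomorphisms $\phi$ such that $[\mu_t,\phi]=\mu_t\phi\mu_t^{-1}\phi^{-1}$ is a $C^0$-Hamiltonian isotopy on some interval $[0,\delta]$, $\delta>0$.
\end{definition}

For $\phi\in G_3$, let $f_\phi$ be the value at $t=0$ of the generator of $[\mu_t,\phi]$. By Theorem \ref{t:unique}, this is a well defined continuous function with compact support.

\begin{prop}\label{p:group}
$G_3$ is a group, and $f_{\phi\psi}=f_\phi+f_\psi\circ\phi^{-1}$.
\end{prop}

\begin{proof}
Apply (\ref{e:rules}) to the identities
$$[\mu_t,\phi\psi]=[\mu_t,\phi]\circ\phi[\mu_t,\psi]\phi^{-1},\qquad[\mu_t,\phi^{-1}]=\phi^{-1}[\mu_t,\phi]^{-1}\phi.\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Extension of the Calabi homomorphism}

We begin with two computations for smooth maps.

\begin{lemma}\label{l:cal}
Every $\phi\in\Ham_c(M,\omega)$ belongs to $G_1$, and
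$$\int_MA_\phi\,\omega^n=(n+1)\,\Cal(\phi).$$
\end{lemma}

\begin{proof}
Let $\phi=\phi_H^1$. By Cartan's formula, $(\phi_H^t)^*\lambda-\lambda$ is the differential of
$$\int_0^t\big(H_s+\lambda(X_{H_s})\big)\circ\phi_H^s\,ds.$$
So $(\phi_H^t)$ is a continuous path in $\B$, and $\phi\in G_1$. Moreover $\lambda(X_{H_s})=-dH_s(X)$, and integration by parts gives $-\int dH_s(X)\,\omega^n=n\int H_s\,\omega^n$, because $\mathcal L_X\omega^n=n\,\omega^n$. The formula follows.
\end{proof}

\begin{lemma}\label{l:comm}
Let $\phi\in\B$ be a diffeomorphism, with $\phi$ and $A_\phi$ supported in a compact set $K$. On an interval $[0,\delta]$ depending only on $K$, the isotopy $[\mu_t,\phi]$ is the flow of the Hamiltonian
$$e^t\,A_\phi\circ\phi^{-1}\circ\mu_t^{-1}.$$
\end{lemma}

\begin{proof}
The isotopy is the composition of the flows of $X$ and $-\phi_*X$, so its vector field is $(\mu_t)_*(X-\phi_*X)$. The field $X-\phi_*X$ has Hamiltonian $A_\phi\circ\phi^{-1}$, since its contraction with $\omega$ is $\lambda-\phi_*\lambda=\phi_*dA_\phi$. Finally, as $\mu_t^*\omega=e^t\omega$, pushing forward by $\mu_t$ turns a Hamiltonian $f$ into $e^tf\circ\mu_t^{-1}$.
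\end{proof}

Now define, for $\phi\in G_3$,
$$\widetilde{\Cal}(\phi)=\frac1{n+1}\int_Mf_\phi\,\omega^n.$$
This is a homomorphism by Proposition \ref{p:group}, because elements of $G_3$ preserve $\omega^n$. If $\phi\in\Ham_c(M,\omega)$, Lemma \ref{l:comm} gives $\phi\in G_3$ and $f_\phi=A_\phi\circ\phi^{-1}$. Hence $\widetilde{\Cal}(\phi)=\Cal(\phi)$ by Lemma \ref{l:cal}. \hfill$\Box$

\subsection{Proof of the inclusion $G_1\subset G_2$}\label{s:12}

One identity gives both remaining inclusions. Take a Weinstein chart and write $j^{-1}=(\alpha,\beta):V\to M\times M$. The form $\lambda_0-\alpha^*\lambda+\beta^*\lambda$ is closed, and its pull-back to the zero section vanishes. As $V$ is fibrewise star-shaped, this form equals $d\theta$ for a smooth function $\theta$ vanishing on the zero section.

Let $s$ be a Lipschitz section of $V$ such that $a=\alpha\circ s$ and $b=\beta\circ s$ are bilipschitz homeomorphisms. The map $\phi=b\circ a^{-1}$ satisfies $j(\graph(\phi))=\graph(s)$. Pulling back $d\theta$ by $s$, and using $s^*\lambda_0=s$, we get
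\begin{equation}\label{e:phase}
d(\theta\circ s)=s+a^*(\phi^*\lambda-\lambda).
\end{equation}

In the rest of this subsection, ``close'' refers to the Lipschitz distance, for maps that agree outside a fixed compact set. We use two facts from calculus.
\begin{enumerate}
\item[(i)] If $u,v$ are close to smooth maps $u_0,v_0$, then $u\circ v$ is close to $u_0\circ v_0$. This follows from $u\circ v=(u-u_0)\circ v+u_0\circ v$ and the chain rule.
\item[(ii)] A map close to $\Id$ is a bilipschitz homeomorphism with inverse close to $\Id$, and is a diffeomorphism if it is smooth. Indeed, in charts it is the identity plus a contraction. So it is open and injective on balls of a fixed radius. It is then injective because it moves points little, and onto because it is open and proper.
\end{enumerate}

\begin{lemma}\label{l:lip}
For every compact $K$, the elements of $\B_K$ close enough to $\Id$ are super-admissible.
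\end{lemma}

\begin{proof}
Let $g$ be such an element and put $\sigma=j\circ(\Id,g)$. By (i) and (ii), $\pi\circ\sigma$ has an inverse $a$ close to $\Id$, and $s=\sigma\circ a$ is a section close to $0$, supported in $K$. We have $\alpha\circ s=a$ and $\beta\circ s=g\circ a$. By (\ref{e:phase}), $s=dS$ for the compactly supported function $S=\theta\circ s-A_g\circ a$. Thus $S$ is $C^1$ and generates $g$.

Extend $S$ to a tubular neighbourhood of $M$ in Euclidean space, constantly along the fibres. Then mollify it and restrict it to $M$. This gives smooth functions $S_k$ converging to $S$ in the $C^1$ sense. For large $k$, the form $dS_k$ is supported in a fixed compact neighbourhood of $K$. Since convolution does not increase the $L^\infty$ norms of first and second derivatives, the Lipschitz distance from $dS_k$ to $0$ is at most $C$ times that from $s$ to $0$, with $C$ independent of $g$. By (i) and (ii), $\alpha\circ dS_k$ and $\beta\circ dS_k$ are diffeomorphisms. So $S_k$ generates a diffeomorphism.
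\end{proof}

Let $K'$ be a compact neighbourhood of $K$, and let $g\in\B_K$ be close to $\Id$. For small $t$, the map $\mu_tg\mu_t^{-1}$ lies in $\B_{K'}$, with primitive $e^tA_g\circ\mu_t^{-1}$, and it is close to $\Id$ by (i). Lemma \ref{l:lip}, applied to $K'$, shows that $g\in G_2$.

Now fix $h\in\B_K$. If $g\in\B_K$ is close enough to $h$, then $gh^{-1}-\Id=(g-h)\circ h^{-1}$ is small, so $g\in G_2h$. The right cosets of $G_2\cap\B$ therefore partition $\B$ into open sets, and the connected set $G_1$ lies in $G_2$. \hfill$\Box$

\subsection{Proof of the inclusion $G_2\subset G_3$}\label{s:23}

The generators of $G_2$ are super-admissible (take $t=0$) and $G_3$ is a group. It is thus enough to prove the following.

\begin{prop}
Every super-admissible homeomorphism belongs to $G_3$.
\end{prop}

\begin{proof}
Let $S$ generate $\phi$, and let $S_k\to S$ in the $C^1$ sense, where $S_k$ is smooth and generates a diffeomorphism $\phi_k$. The map $a=\alpha\circ dS$ is a homeomorphism, with inverse $\pi\circ j\circ(\Id,\phi)$. Likewise $a_k=\alpha\circ dS_k$ is a diffeomorphism. Since $a_k\to a$, we have
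$$\phi_k=\beta\circ dS_k\circ a_k^{-1}\longrightarrow\beta\circ dS\circ a^{-1}=\phi.$$
By (\ref{e:phase}), $\phi_k$ belongs to $\B$, and
$$A_{\phi_k}=(\theta\circ dS_k-S_k)\circ a_k^{-1}\longrightarrow(\theta\circ dS-S)\circ a^{-1}.$$
In particular $\phi$ is a symplectic homeomorphism. All the supports lie in one compact set, so Lemma \ref{l:comm} applies to every $\phi_k$ on the same interval $[0,\delta]$. The Hamiltonians it provides converge, and their flows $[\mu_t,\phi_k]$ converge to $[\mu_t,\phi]$.
\end{proof}

\section{Uniqueness of the generator}\label{s:unique}

It remains to prove Theorem \ref{t:unique}.

\subsection{Small flows in $\R^{2n}$}

We use coordinates $(q,p)$ in which $X_H=(\partial_pH,-\partial_qH)$, and write $B(w,r)$ for closed balls.

\begin{prop}\label{p:estimate}
Let $H$ be a smooth compactly supported Hamiltonian on $[0,T]\times\R^{2n}$, and let $\eps>0$. Assume that $|\phi_H^t(x)-x|\leq\eps$ for all $t$ and $x$. Then, for all $w,w'\in\R^{2n}$,
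$$\int_0^T\min_{B(w',5\eps)}H_t\;dt\ \leq\ \int_0^T\max_{B(w,5\eps)}H_t\;dt+2\eps\,|w-w'|.$$
\end{prop}

The proof needs one lemma, which says that the critical values cannot all move down along a loop of functions.

\begin{lemma}\label{l:loop}
Let $Q$ be a nondegenerate quadratic form on a finite-dimensional Euclidean space $E$. Let $R:[0,1]\times E\to\R$ be smooth, with bounded first derivatives and $R_0=R_1=0$. Let $m$ be a continuous function such that $\partial_sR_s(z)\leq m(s)$ whenever $z$ is a critical point of $F_s=Q+R_s$. Then $\int_0^1m\geq0$.
\end{lemma}

\begin{proof}
Write $\nabla Q(z)=Lz$, and let $E_-$ and $E_+$ be the negative and positive spectral subspaces of $L$. Fix $\eta>0$. The gradient $\nabla F_s(z)$ does not vanish on the closed set $\{(s,z):\partial_sR_s(z)\geq m(s)+\eta\}$, and it tends to infinity with $z$, uniformly in $s$. It is therefore bounded away from $0$ on this set. As $\partial_sR$ is bounded, for a large constant $\Lambda$ we have everywhere
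$$\partial_sR_s-\Lambda|\nabla F_s|^2\leq m(s)+\eta.$$
Along a solution of $\dot z=-\Lambda\nabla F_s(z)$, the left side is the derivative of $F_s(z(s))$. Hence
\begin{equation}\label{e:descent}
Q(z(1))-Q(z(0))\leq\int_0^1m+\eta.
\end{equation}

By variation of constants, $z(1)=e^{-\Lambda L}\big(z(0)+r(z(0))\big)$, where
$$r(z(0))=-\Lambda\int_0^1e^{s\Lambda L}\,\nabla R_s(z(s))\,ds$$
is a bounded continuous function of $z(0)$. Let $P$ be the orthogonal projection onto $E_-$. By Brouwer's theorem, the bounded map $-P\circ r:E_-\to E_-$ has a fixed point. The solution starting at this point has $z(0)\in E_-$ and $z(1)\in E_+$, so the left side of (\ref{e:descent}) is nonnegative. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:estimate}]
Let $N$ be a large integer and $t_i=iT/N$. Let $E=(\R^{2n})^N$ be the space of step functions $z:[0,T]\to\R^{2n}$ taking a constant value $(q_i,p_i)$ on each interval $(t_{i-1},t_i)$, $1\leq i\leq N$. Put $q_0=p_{N+1}=0$. For $\tau\in[0,T]$ and $x\in\R^{2n}$, define
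$$Q(z)=-\sum_{i=1}^N\langle p_i,q_i-q_{i-1}\rangle,\qquad R_{\tau,x}(z)=\int_0^\tau H_t(x+z(t))\,dt.$$
The form $Q$ is nondegenerate, since the $p_i$ and the $q_i-q_{i-1}$ are linear coordinates on $E$.

We claim that, for $N$ large enough, every critical point $z$ of every function $Q+R_{\tau,x}$ satisfies
\begin{equation}\label{e:claim}
\max|z|\leq5\eps\qquad\text{and}\qquad|\partial_xR_{\tau,x}(z)|\leq2\eps.
\end{equation}
To see this, consider the curve
$$y(t)=(0,p_1)+\int_0^{\min(t,\tau)}X_{H_u}(x+z(u))\,du.$$
The vanishing of the derivatives with respect to $p_i$ and $q_i$ reads
$$(q_i-q_{i-1},\,p_{i+1}-p_i)=y(t_i)-y(t_{i-1}),$$
so that $y(t_i)=(q_i,p_{i+1})$ for $0\leq i\leq N$. On $(t_{i-1},t_i)$, the function $z$ thus takes its first component from $y(t_i)$ and its second from $y(t_{i-1})$. Hence $|y-z|\leq2(T/N)\max|X_H|$.

It follows that $x+y$ solves Hamilton's equation on $[0,\tau]$ up to an error $O(1/N)$. By Gr\"onwall's lemma, $x+y(t)$ stays within $O(1/N)$ of $\phi_H^t(x+y(0))$ for $t\leq\tau$. The constants depend only on $H$ and $T$, and $y$ is constant after time $\tau$. So for large $N$, and all $t$,
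$$|y(t)-z(t)|\leq\eps\qquad\text{and}\qquad|y(t)-y(0)|\leq2\eps.$$
Since $y(T)-y(0)=(q_N,-p_1)$, we also have $|y(0)|=|p_1|\leq2\eps$. These three bounds give $|z|\leq5\eps$. Finally,
$$|\partial_xR_{\tau,x}(z)|=\Big|\int_0^\tau\nabla H_t(x+z(t))\,dt\Big|=|y(T)-y(0)|\leq2\eps,$$
which proves the claim.

Now let $(\tau(s),x(s))$, $s\in[0,1]$, run monotonically along the three segments
$$(0,w)\to(T,w)\to(T,w')\to(0,w').$$
Let it pause at the corners and whenever $\tau$ crosses one of the $t_i$, so that $R_s=R_{\tau(s),x(s)}$ is smooth in $(s,z)$. Its first derivatives are bounded, and $R_0=R_1=0$. We have $\partial_\tau R_{\tau,x}(z)=H_\tau(x+z(\tau))$ for $\tau\neq t_i$. By (\ref{e:claim}), the hypothesis of Lemma \ref{l:loop} holds with $m$ equal, on the three segments, to
$$\dot\tau\max_{B(w,5\eps)}H_\tau,\qquad2\eps\,|\dot x|,\qquad\dot\tau\min_{B(w',5\eps)}H_\tau$$
(on the third, $\dot\tau\leq0$). The conclusion $\int m\geq0$ is the required inequality.
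\end{proof}

\subsection{Proof of Theorem \ref{t:unique}}\label{s:local}

If $F$ and $G$ both generate $(\phi^t)$, then by (\ref{e:rules}) the function $(G_t-F_t)\circ\phi^t$ generates the constant isotopy. So we assume that $H^k\to H$ and $\phi_k^t:=\phi^t_{H^k}\to\Id$ on $[0,\delta]$, and we must show that $H=0$.

First let $M=\R^{2n}$. Apply Proposition \ref{p:estimate} to $H^k$ on $[0,T]$, where $T\leq\delta$, with $\eps=\eps_k\to0$. In the limit,
$$\int_0^TH_t(w')\,dt\leq\int_0^TH_t(w)\,dt\qquad\text{for all }w,w'.$$
The integral is therefore independent of $w$, and it vanishes for large $w$. Differentiating in $T$ gives $H=0$.

In general, let $D\subset M$ be an open Darboux ball and let $g\in\Ham_c(D,\omega)$. The isotopies $(\phi_k^t)^{-1}g^{-1}\phi_k^t\,g$ converge to $\Id$. By (\ref{e:rules}), their Hamiltonians are
$$(H^k_t\circ g-H^k_t)\circ\phi_k^t.$$
These converge to $H_t\circ g-H_t$. They are supported in $(\phi_k^t)^{-1}(\operatorname{supp}g)$, hence in a fixed compact subset of $D$ for large $k$. Extending them by zero to $\R^{2n}$ and using the first case, we get $H_t\circ g=H_t$.

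Since $\Ham_c(D,\omega)$ acts transitively on $D$, the function $H_t$ is locally constant. It has compact support and no component of $M$ is compact, so $H_t=0$. This proves Theorem \ref{t:unique}, and with it Theorem \ref{t:main}. \hfill$\Box$

\end{document}
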